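# Homogeneous 2-nondegenerate CR-manifolds in dimension 5 and third order differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the Fels–Kaup classification of locally homogeneous 2-nondegenerate CR-manifolds of dimension 5. Such a manifold is encoded by a complex ordinary differential equation of third order, taken up to real contact transformations. Homogeneity forces this equation to be equivalent either to a real linear equation with constant coefficients or to $y'''=i$.

## 1. Introduction

This paper is concerned with real-analytic CR-manifolds of dimension 5 that are locally homogeneous and 2-nondegenerate. The best known one is the tube $F+i\mathbb R^3\subset\mathbb C^3$ over the future light cone $F$. Fels and Kaup [4] found all the others. They are tubes as well, and the possible bases are the following surfaces, where $r>0$ and $t\in\mathbb R$.

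- **(1)** $F=\{r(\cos t,\sin t,1)\}$, the future light cone.
- **(2a)** $F=\{r(\cos t,\sin t,e^{\omega t})\}$ for a fixed $\omega>0$.
- **(2b)** $F=\{r(1,t,e^t)\}$.
- **(2c)** $F=\{r(1,e^t,e^{\theta t})\}$ for a fixed $\theta>2$.
- **(3)** $F=\{\gamma(t)+r\gamma'(t)\}$, where $\gamma(t)=(t,t^2,t^3)$.

We prove both main results of [4].

**Theorem I.** *The tubes $M=F+i\mathbb R^3$ over the surfaces (1)–(3) are homogeneous and 2-nondegenerate, and no two of them are locally CR-equivalent. In the cases (2a)–(3), for every $o\in M$:*

*(i) the Lie algebra $\mathfrak{hol}(M,o)$ of germs of infinitesimal CR-transformations is solvable of dimension 5;*

*(ii) the group $\operatorname{Aut}(M,o)$ of automorphisms of the germ $(M,o)$ is trivial;*

*(iii) a homogeneous CR-manifold that is locally CR-equivalent to $M$ is globally so.*

**Theorem II.** *Up to local CR-equivalence, these tubes exhaust the locally homogeneous 2-nondegenerate CR-manifolds of dimension 5.*

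The proof of Theorem II in [4] runs through the possible Levi factors of a transitive Lie algebra and then through the structure constants of the solvable ones. It ends with an appeal to the classification of affinely homogeneous surfaces [2], [3]. Foo, Merker, Nurowski and Ta [5] confirmed the result using a Poincaré–Moser normal form, which has to be computed up to order 10 in five variables. Merker and Nurowski [9] obtained the para-CR analogue by Cartan's method.

Our starting point is an attachment of a CR-manifold $M_f$ to every equation
$$y'''=f(x,y,p,q),\qquad p=y',\quad q=y'',$$
in which $x,y,p$ are real, $q$ is non-real and $f$ is holomorphic in $q$. All the manifolds in question arise in this way, and the classification takes the following form.

**Theorem III.** *A locally homogeneous $M_f$ is locally CR-equivalent to one for which either $f=a_0y+a_1p+a_2q$ with real constants $a_j$, or $f=i$.*

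Solving these equations gives the list (1)–(3). To prove Theorem III we first show, with a single commutator, that $f$ is cubic in $q$. If some symmetry fixes a point of $\mathbb R^3$ and has eigenvalues $0,1$ on the contact plane there, then linearizing it makes the equation linear. Otherwise an eigenvalue count and the Jacobi identity make $f$ constant. The proof uses no structure theory of Lie algebras beyond $\mathfrak{gl}(2,\mathbb R)$, no classification of surfaces, and no curvature invariants or flatness criterion.

Several ingredients have predecessors. Third order equations appear in the study of degenerate para-CR structures in [9], [10]. Passing to the leaf space of the Levi foliation is the method of Sykes and Zelenko [11]. Real equations cubic in $y''$ describe contact projective structures [6], whose twistor bundles are known to be 2-nondegenerate CR-manifolds, compare [8]. Proposition 2.2 is a coordinate form of these ideas. The calculus of contact vector fields and the ten symmetries of $y'''=0$ go back to Lie. The symmetries of linear equations are also classical, and Lemma 6.1 is the Poincaré–Dulac argument. The description of the cones by cyclic endomorphisms, and the use of a trivial center for Theorem I(iii), follow [4]. What is new, to our knowledge, is the proof of Theorem III.

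Section 2 sets up the correspondence with differential equations. Sections 3 and 4 identify the tubes and prove Theorem I. Part 2 proves Theorems III and II.

# PART 1: CR-manifolds and differential equations

## 2. Preliminaries

Manifolds and maps are real-analytic unless they are called formal, and homogeneous manifolds are connected. A CR-structure on $M$ is an involutive subbundle $Q\subset\mathbb C\otimes TM$ with $Q\cap\overline Q=0$. Of local homogeneity at $o$ we use only that $\mathfrak{hol}(M,o)$ spans $T_oM$. The Levi kernel $K$ and the second kernel $K'$ are given on sections by
$$K=\{\xi\in Q:[\xi,\overline Q]\subset Q+\overline Q\},\qquad K'=\{\xi\in K:[\xi,\overline Q]\subset K+\overline Q\}.$$
When they have constant rank, as in the locally homogeneous case, $M$ is *2-nondegenerate* if and only if $K\ne0=K'$, compare the Appendix of [7].

Let $(x,y,p,q)$ be the coordinates of $\mathbb R^3\times(\mathbb C\setminus\mathbb R)$. Let $f$ be a complex-valued function on an open subset, holomorphic in $q$. Put
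$$\sigma:=dy-p\,dx,\qquad D:=\partial_x+p\partial_y+q\partial_p,\qquad D_f:=D+f\partial_q .\tag{2.1}$$
We denote by $M_f$ this open set with the CR-structure spanned by the commuting fields $\partial_{\bar q}$ and $D_f$.

**2.2 Proposition.** *Every $M_f$ is 2-nondegenerate. Conversely, every locally homogeneous 2-nondegenerate CR-manifold of dimension 5 is locally CR-equivalent to some $M_f$.*

*Proof.* On $M_f$ we have $Q+\overline Q=\ker\sigma$ and $\sigma([D_f,\overline{D_f}])=q-\bar q\neq0$. The field $[\partial_{\bar q},\overline{D_f}]=\partial_p+\overline{f_q}\,\partial_{\bar q}$ lies in $\ker\sigma$ but not in $\mathbb C\partial_{\bar q}+\overline Q$. Hence $K=\mathbb C\partial_{\bar q}$ and $K'=0$.

For the converse note that $K\neq Q$, since otherwise $K'=K$. So $Q$ has rank 2 and $K$ has rank 1. Let $\sigma$ be a real 1-form with kernel $Q+\overline Q$. The restriction of $d\sigma$ to this kernel has null space $K+\overline K$. Thus $\sigma\wedge d\sigma\ne0$ and $\sigma\wedge d\sigma\wedge d\sigma=0$. By Pfaff's theorem [1, Chap. II], such a form is locally a multiple of $dy-p\,dx$ for independent real functions $x,y,p$.

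The common kernel of $dx,dy,dp$ is then $K+\overline K$. The pair $(dx,dp)$ maps each fibre of $Q/K$ onto a line in $\mathbb C^2$ that differs from its conjugate. Write this line as $\mathbb C(1,q)$ with $q\notin\mathbb R$. Then $Q$ has a frame $\kappa,\delta$ with $\kappa\in K$ and $(\delta x,\delta y,\delta p)=(1,p,q)$.

For a section $\xi$ of $K+\overline K$, the field $[\xi,\delta]$ takes $x,y,p$ to $0,0,\xi q$. It therefore lies in $Q+\overline K$ exactly where $\xi q=0$. Involutivity gives $\kappa q=0$. Since $[\bar\kappa,\kappa]\in K+\overline K$, the condition $\overline{K'}=0$ gives $\bar\kappa q\neq0$. Hence $x,y,p,q$ are coordinates, $K=\mathbb C\partial_{\bar q}$, and $\delta\equiv D_f$ modulo $K$ for some function $f$. Finally $[\partial_{\bar q},D_f]=f_{\bar q}\partial_q\in Q$ implies $f_{\bar q}=0$. ∎

A local CR-isomorphism $M_f\to M_{\tilde f}$ respects $\ker\sigma$ and $K+\overline K$. So it covers a *contact transformation* $(\tilde x,\tilde y,\tilde p)$, that is, a local diffeomorphism of $\mathbb R^3$ preserving $\ker\sigma$. The condition that it respects $Q$ reads
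$$\tilde q=\frac{D\tilde p}{D\tilde x},\qquad \tilde f=\frac{D_f\tilde q}{D\tilde x}=\frac{\Delta f+D\tilde x\,D^2\tilde p-D\tilde p\,D^2\tilde x}{(D\tilde x)^3}.\tag{2.3}$$
Here $\tilde q$ is a real Möbius transform of $q$, with determinant $\Delta=\Delta(x,y,p)\ne0$. Conversely, every contact transformation gives a CR-isomorphism by (2.3). In particular, we may always take the base point in the form $o=(0,q_0)$. Formula (2.3) also shows that, over each point of $\mathbb R^3$, the property of $f$ of being a polynomial of degree $\le3$ in $q$ is invariant.

Contact vector fields $X$ on $\mathbb R^3$ correspond bijectively to real functions $u=\sigma(X)$. The field belonging to $u$, extended to $q$ by (2.3), and the induced bracket are
$$X_u=-u_p\partial_x+(u-pu_p)\partial_y+(u_x+pu_y)\partial_p+(D^2u)\partial_q,\qquad [u,v]=X_uv-u_yv.\tag{2.4}$$
We omit the conjugate term in $\partial_{\bar q}$. Two special cases are used often:
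$$[-p,u]=u_x,\qquad [v,u]=vu_y+v'u_p\quad\text{for } v=v(x).\tag{2.5}$$
Put $L_u:=X_u-u_y-3Du_p$, where the last two terms act by multiplication. Applying both sides to the coordinates, and using $\partial_qD^2u=2Du_p+u_y$, one finds
$$[X_u,D_f]=(Du_p)D_f+(L_uf-D^3u)\,\partial_q .$$
Hence $\mathfrak{hol}(M_f,o)$ is the Lie algebra of all real convergent series $u(x,y,p)$ with
$$L_uf=D^3u.\tag{2.6}$$
We call real solutions of (2.6) *symmetries* of $f$.

**2.7 Weights.** For $\alpha,\beta\in\mathbb R$ put $s=s_{\alpha,\beta}:=(\alpha+\beta)y-\alpha xp$. Then
$$X_s=\alpha x\partial_x+(\alpha+\beta)y\partial_y+\beta p\partial_p+(\beta-\alpha)q\partial_q,$$
$$\operatorname{ad}s=X_s-(\alpha+\beta),\qquad L_s=X_s-(\beta-2\alpha),\qquad D^3s=0.$$
The eigenvalue of $X_s$ on a monomial is called its *$s$-weight*. The operator $D$ lowers $s$-weights by $\alpha$.

The unqualified word *weight* refers to $s_{1,1}=2z$, where $z:=y-xp/2$. So $x,y,p,q$ have weights $1,2,1,0$. Let $\mathfrak P_k$ be the space of real polynomials in $x,y,p$ of weight $k+2$. Then $[\mathfrak P_k,\mathfrak P_l]\subset\mathfrak P_{k+l}$, and $L_u$ raises weights by $k$ for $u\in\mathfrak P_k$.

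The *leading term* of a series is its nonzero component of lowest weight. For a Lie algebra $\mathfrak g$ of series, $\mathfrak g_k\subset\mathfrak P_k$ denotes the space formed by $0$ and the leading terms that lie in $\mathfrak P_k$. Clearly $[\mathfrak g_k,\mathfrak g_l]\subset\mathfrak g_{k+l}$.

The action of $X_u$ on $\mathbb Rx+\mathbb Rp$ identifies $\mathfrak P_0$ with $\mathfrak{gl}(2,\mathbb R)$, and $s_{\alpha,\beta}$ with $\operatorname{diag}(\alpha,\beta)$. The group $\mathrm{SL}(2,\mathbb R)$, acting linearly on $(x,p)$ and fixing $z$, preserves $\sigma$ and the grading. It acts on $\mathfrak P_0$ by conjugation.

By a *cubic* we mean a polynomial $f$ of degree $\le 3$ in $q$ whose coefficients are complex formal series in $x,y,p$. We write $\mathfrak g(f)$ for its Lie algebra of formal symmetries. Thus $s_{\alpha,\beta}\in\mathfrak g(f)$ if and only if $f$ is homogeneous of $s$-weight $\beta-2\alpha$.

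**2.8 Lemma.** *Let $f$ be a cubic and $\mathfrak g=\mathfrak g(f)$.*

*(i) All leading terms of $\mathfrak g$ are polynomials of degree $\le2$ in $x,p,z$. Hence $\dim\mathfrak g\le10$. For $f=0$ all these polynomials are symmetries.*

*(ii) If $s=s_{\alpha,\beta}\in\mathfrak g$, then every $u\in\mathfrak g$ has only finitely many components with respect to $s$-weight, and they lie in $\mathfrak g$.*

*Proof.* ad (i): Let $u\in\mathfrak g_k$. The part of weight $k-1$ in (2.6) gives $D^3u=0$. Now $D^2$ annihilates $x,p,z$. If $u$ has degree $d$ in these variables, with top part $u^*$, then
$$D^du=d!\,u^*\big(1,q,(p-qx)/2\big)\ne0,\qquad D^{d+1}u=0.$$
So $D^3u=0$ is equivalent to $d\le2$.

ad (ii): By (i), a nonzero polynomial in $\operatorname{ad}s$ annihilates $u$. So only finitely many $s$-weights occur in $u$, and each component is a polynomial in $\operatorname{ad}s$ applied to $u$. ∎

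## 3. Tube manifolds

First integrals of the equation that are holomorphic in $q$ are CR-functions on $M_f$. For the equations in Theorem III they can be written down.

**3.1 Example.** Let $f=a_0y+a_1p+a_2q$ with real constants $a_j$. The column $Y=(y,p,q)^t$ satisfies $D_fY=\varphi Y$, where $\varphi$ is the companion matrix of $T^3-a_2T^2-a_1T-a_0$. The vector $e_3=(0,0,1)^t$ is cyclic for $\varphi$. The map $\Phi:=-ie^{-x\varphi}Y$ is annihilated by $D_f$ and $\partial_{\bar q}$, and
$$\operatorname{Re}\Phi=(\operatorname{Im}q)\,e^{-x\varphi}e_3,\qquad\operatorname{Im}\Phi=-e^{-x\varphi}\operatorname{Re}Y .$$
So $\Phi$ is a local CR-isomorphism from $\{\operatorname{Im}q>0\}$ onto the tube over the cone $\{re^{t\varphi}e_3\}$. The automorphism $(x,-y,-p,-q)$ exchanges the two halves of $M_f$. The cone is an orbit of the linear group $H=\{re^{t\varphi}\}$.

An endomorphism together with a cyclic vector is determined up to linear equivalence by its characteristic roots. The cone does not change when $\varphi$ is replaced by $\lambda\varphi+\mu$ with $\lambda\in\mathbb R^*$, $\mu\in\mathbb R$. Up to these substitutions, the roots form exactly one of the triples
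$$(i,-i,\omega),\ \omega\ge0;\qquad(0,0,1);\qquad(0,1,\theta),\ \theta\geq2;\qquad(0,0,0).$$
The three arithmetic progressions $(i,-i,0)$, $(0,1,2)$, $(0,0,0)$ give the cones over $(\cos t,\sin t,1)$, $(1,e^t,e^{2t})$, $(1,t,t^2)$. These are open pieces of nondegenerate quadratic cones, so they are locally linearly equivalent to (1). The remaining triples give (2a), (2b), (2c).

By translating the roots we can achieve $a_2=0$. They then form an arithmetic progression if and only if $a_0=0$.

**3.2 Example.** Let $f=i$. With $\gamma$ as in (3), put
$$\Phi:=\gamma(x)+i\big(q\gamma'(x)-p\gamma''(x)+y\gamma'''(x)\big).$$
Then $D_f\Phi=(1+if)\gamma'=0$ and $\operatorname{Re}\Phi=\gamma-(\operatorname{Im}q)\gamma'$. Since $\gamma',\gamma'',\gamma'''$ are linearly independent, $\Phi$ is a local CR-isomorphism from $\{\operatorname{Im}q<0\}$ onto the tube over (3). The automorphism $(-x,-y,p,-q)$ exchanges the two halves of $M_f$. The surface (3) is an orbit of the group $H$ of affine maps determined by $\gamma(t)\mapsto\gamma(\lambda t+\mu)$, $\lambda>0$.

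In both examples the connected group $G:=H\ltimes i\mathbb R^3$ acts transitively on the tube by complex-affine maps. Together with 2.2 this gives:

**3.3 Proposition.** *The tubes over (1)–(3) are homogeneous and 2-nondegenerate. They are locally CR-equivalent to $M_f$ with $f=0$ in case (1), with $f=ap+by$ for real $a$ and $b\neq0$ in cases (2a)–(2c), and with $f=i$ in case (3). Conversely, for every $f$ listed in Theorem III, each germ of $M_f$ is CR-equivalent to a germ of one of these tubes.*

## 4. The symmetries of the tubes

In this section $f=ap+by+c$, where either $a,b$ are real with $b\ne0=c$, or $a=b=0$ and $c=i$. Put $s:=s_{0,1}=y$ in the first case and $s:=s_{1,2}=3y-xp$ in the second. Let $V$ be the space of real solutions $v(x)$ of $v'''=av'+bv$.

**4.1 Lemma.** $\ \mathfrak{hol}(M_f,o)=V\oplus\mathbb Rp\oplus\mathbb Rs$.

*Proof.* For $u=\eta(x)y-\xi(x)p+v(x)$, the coefficients of $q,p,y,1$ in (2.6) give
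$$\eta'=\xi'',\qquad3\eta''-\xi'''=2a\xi',\qquad\eta'''=a\eta'+3b\xi',\qquad v'''=av'+bv+(3\xi'-\eta)c .$$
The first three equations imply $b\xi'=0$. So $\xi$ and $\eta$ are constant if $b\neq0$. If $c=i$, the last equation gives $\eta=3\xi'$, and then the first gives $\xi''=0$. Thus the symmetries of degree $\le1$ in $(y,p)$ are the stated ones. For all of them $\eta'=0$, and $\eta=0$ implies $\xi'=0$.

By 2.8(ii) every symmetry is a polynomial in $(y,p)$. Suppose that one has degree $\geq2$. By (2.5), bracketing with a suitable $v\in V$ lowers the degree by exactly one. So there is a symmetry $u$ of degree 2, with top part $Ap^2+Byp+Cy^2$, say. For $v\in V$ the symmetry $[v,u]$ has
$$\eta=Bv'+2Cv,\qquad \xi=-2Av'-Bv.$$
The values $v,v',v''$ at any point are arbitrary. Hence $\eta'=0$ forces $B=C=0$, and then $\xi'=0$ forces $A=0$, a contradiction. ∎

**Proof of Theorem I.** Homogeneity and 2-nondegeneracy are contained in 3.3. In $\mathfrak g:=\mathfrak{hol}(M_f,o)$ the space $V$ is an abelian ideal of codimension 2, which proves (i).

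For $b\ne0$ we have $[\mathfrak g,\mathfrak g]=V$, and $\mathfrak g$ acts on $V$ by the operators $\lambda\,d/dx+\mu$. So $\mathfrak g$ determines the roots of $T^3-aT-b$ up to the substitutions in 3.1. For $c=i$ the algebra $[\mathfrak g,\mathfrak g]=V\oplus\mathbb Rp$ has dimension 4. In case (1), $\dim\mathfrak{hol}(M,o)=10$ by 2.8(i). Hence the tubes are pairwise locally inequivalent.

ad (ii): Every automorphism of $\mathfrak g$ preserves $V$. This is clear for $b\neq0$, and for $c=i$ the space $V$ is the centralizer of the second derived algebra $\mathbb R+\mathbb Rx$. It also preserves $V\oplus\mathbb Rp$, the set of elements acting on $V$ with trace zero.

Let $g=(\tilde x,\tilde y,\tilde p)$ represent an element of $\operatorname{Aut}(M_f,o)$, and write $g^*\sigma=\lambda\sigma$. The fields $X_v$, $v\in V$, span the planes $x=\text{const}$ in $\mathbb R^3$, so $\tilde x$ depends only on $x$. The transform of $v\in V$ is $(\lambda v)\circ g^{-1}\in V$, so $\lambda$ depends only on $x$ as well. Now $g^*\sigma=\lambda\sigma$ gives $\tilde y=\lambda(x)y+\mu(x)$.

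Since $g_*\partial_x$ belongs to $V\oplus\mathbb Rp$, the function $\lambda$ is constant and $\tilde x=rx$ with a constant $r$. By (2.3),
$$\tilde q=(\lambda q+\mu'')/r^2,\qquad a\tilde p+b\tilde y+c=(\lambda f+\mu''')/r^3 .$$
As $g$ fixes $o$ and $q_0\notin\mathbb R$, we have $\lambda=r^2$ and $\mu(0)=\mu'(0)=\mu''(0)=0$. In the second equation compare the coefficients of $y$ if $b\ne0$, and the imaginary parts if $c=i$. Either way $r=1$. The same equation now says $\mu\in V$, so $\mu=0$ and $g$ is the identity.

ad (iii): The parametrizations (2a)–(3) are injective, so $M$ is simply connected. By (ii), the group $G$ of Section 3 acts simply transitively on $M$, and every CR-isomorphism between domains of $M$ is the restriction of an element of $G$.

The center of $G$ is trivial. Indeed, a central element commutes with $i\mathbb R^3$ and so is a translation. It also commutes with $2\,\mathrm{id}\in H$, respectively with $\operatorname{diag}(2,4,8)\in H$.

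Let $M'$ be homogeneous and locally CR-equivalent to $M$. A $G$-invariant Riemannian metric on $M$ transfers to an $\operatorname{Aut}(M')$-invariant, hence complete, metric on $M'$. A local equivalence continues to a local CR-isomorphism from the universal cover of $M'$ to $M$. This map is a local isometry of complete manifolds, hence a covering, hence bijective.

So $M'=\Gamma\backslash M$ for a discrete subgroup $\Gamma\subset G$. The lifts of automorphisms of $M'$ normalize $\Gamma$ and act transitively on $M$, so they make up $G$. A discrete normal subgroup of a connected group is central. Therefore $\Gamma$ is trivial. ∎

# PART 2: The classification

## 5. The equation is cubic

From now on $M_f$ is locally homogeneous at $o=(0,q_0)$. We call a Lie algebra $\mathfrak g$ of real series, convergent or not, *transitive* if the fields $X_u$, $u\in\mathfrak g$, span the tangent space at $o$.

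**5.1 Lemma.** *A transitive $\mathfrak g$ has $1,x,p$ among its leading terms. After a transformation in $\mathrm{SL}(2,\mathbb R)$, the algebra $\mathfrak g_0$ contains $x^2$ and some $s_{\alpha,\beta}$ with $\beta-\alpha=1$.*

*Proof.* The $\mathbb R^3$-component of $X_u$ at $o$ is $(-u_p,u,u_x)(0)$, which gives the first statement. If this component vanishes, the $q$-component is $D^2u_0(q_0)$, where $u_0$ is the part of $u$ in $\mathfrak P_0$. These values must fill $\mathbb C$, and $D^2z=0$. So the image of $\mathfrak g_0$ in $\mathfrak P_0/\mathbb Rz\cong\mathfrak{sl}(2,\mathbb R)$ has dimension $\geq2$.

All two-dimensional subalgebras of $\mathfrak{sl}(2,\mathbb R)$ are conjugate. We may therefore assume that the image contains the classes of $y$ and $x^2$. Then $\mathfrak g_0$ contains elements $y+2\alpha z=s_{\alpha,\alpha+1}$ and $x^2+\lambda z$, and hence their bracket $-x^2$. ∎

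**5.2 Proposition.** *The function $f$ is a cubic.*

*Proof.* Since $M_f$ is locally homogeneous at all points near $o$, it suffices to show that $h(q):=f(0,q)$ is a polynomial of degree $\le3$. By (2.3) we may first normalize $\mathfrak{hol}(M_f,o)$ as in 5.1. For a symmetry $u$ without terms of weight $<2$, equation (2.6) at $x=y=p=0$ reads
$$(D^2u)\,h'-(u_y+3Du_p)\,h=D^3u.\tag{5.3}$$

Choose symmetries $n=x^2/2+n_1+\dots$ and $v=x+v_0+\dots$, with $n_1\in\mathfrak P_1$ and $v_0\in\mathfrak P_0$. Put $k:=n_{ppp}(0)$. For $u=n$, (5.3) says that $h'$ is a polynomial of degree $\le3$ with $q^3$-coefficient $k$. So $h=kq^4/4+{}$terms of lower degree.

The symmetry $w:=[v,n]$ has no terms of weight $<2$, because $[x,x^2]=0$. Its part in $\mathfrak P_0$ is $[x,n_1]-[x^2/2,v_0]$. By (2.5) this is congruent to $\partial_pn_1$ modulo $x$, so $w_{pp}(0)=k$. For $u=w$, the coefficient of $q^5$ on the left of (5.3) is $k^2-3k^2/4$, while the right side has degree $\le3$. Hence $k=0$. ∎

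## 6. Formal transformations suffice

Formal contact transformations fixing $0$ act on cubics by (2.3). They carry $\mathfrak g(f)$ onto $\mathfrak g(\tilde f)$ and preserve transitivity, with $q_0$ moved by a real Möbius map.

**6.1 Lemma.** *Let $f$ be a cubic, and let $s=s_{\alpha,\beta}$ be a leading term of $\mathfrak g(f)$. After a formal contact transformation that changes no leading terms, $s$ itself is a symmetry.*

*Proof.* Let $u=s+u_1+u_2+\dots\in\mathfrak g(f)$ with $u_k\in\mathfrak P_k$. For $v\in\mathfrak P_k$, $k\ge1$, the contact transformation $\exp(\operatorname{ad}v)$ replaces $u_k$ by $u_k-[s,v]$ and leaves the lower terms unchanged. Since $\operatorname{ad}s$ is diagonal on monomials, we can achieve $[s,u_k]=0$ successively for $k=1,2,\dots$. The product of these transformations converges formally. So we may assume $u=s+r$, where all terms of $r$ have weight $\ge3$ and $s$-weight $\alpha+\beta$.

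Now $L_s$ and $L_r$ preserve $s$-weights, and $D^3u=D^3r$ has $s$-weight $\beta-2\alpha$. Let $f^*$ be the sum of the terms of $f$ whose $s$-weight differs from $\beta-2\alpha$. Then (2.6) gives $L_sf^*+L_rf^*=0$. The operator $L_s$ multiplies every monomial of $f^*$ by a nonzero number, while $L_r$ strictly raises weights. So $f^*$ can have no leading term. Hence $f^*=0$ and $L_sf=0$. ∎

**6.2 Lemma.** *Let $f,\tilde f$ be convergent cubics. Suppose that for each of them the convergent symmetries span $T_0\mathbb R^3$. Then all their formal symmetries converge, and so does every formal contact transformation $g$ taking $f$ to $\tilde f$.*

*Proof.* A formal solution $\Psi$ of an analytic system $\partial\Psi/\partial t_j=R_j(t,\Psi)$, $j=1,2,3$, converges. Indeed, along the rays through $0$ the system is an ordinary differential equation depending analytically on parameters.

Choose convergent symmetries $w_1,w_2,w_3$ of $f$ whose fields form a frame at $0\in\mathbb R^3$. By 2.8, $\mathfrak g(f)$ has a finite basis, which we write as a column $U$. Then $[w_j,U]=C_jU$ with constant matrices $C_j$, that is,
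$$X_{w_j}U=(C_j+\partial_yw_j)\,U.$$
This is a system of the above kind, so $U$ converges. The same holds for $\tilde f$.

In particular the transforms $\tilde w_j\in\mathfrak g(\tilde f)$ of the $w_j$ converge. So $X_{w_j}g=X_{\tilde w_j}\circ g$, read on $\mathbb R^3$, is again such a system, and $g$ converges. ∎

## 7. The final steps

We now prove Theorem III. By 5.2 and 6.2, $f$ is a cubic and $\mathfrak g:=\mathfrak{hol}(M_f,o)$ equals $\mathfrak g(f)$. There are two cases, according to the subalgebra $\mathfrak g_0\subset\mathfrak{gl}(2,\mathbb R)$.

**Case A: Some element of $\mathfrak g_0$ has eigenvalues $0,1$.**

After conjugation this element is $s_{0,1}=y$. By 6.1, a formal transformation makes $y$ a symmetry. By 2.7 this means
$$f=a_0(x)y+a_1(x)p+a_2(x)q .$$
By 2.8(ii), $\mathfrak g$ is now graded by the degree in $(y,p)$. Since $-p$ is a leading term, $\mathfrak g$ contains an element $\eta(x)y-\xi(x)p$ with $\xi(0)=1$. Its field on the $(x,y)$-plane is $\xi\partial_x+\eta y\partial_y$. Consider the formal substitution
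$$\tilde x=\int_0^x\frac{dx}{\xi},\qquad \tilde y=y\exp\Big(-\int_0^x\frac{\eta\,dx}{\xi}\Big),\qquad\tilde p=\frac{D\tilde y}{D\tilde x}.$$
It turns this field into $\partial_{\tilde x}$ and preserves the symmetry $y$. So we may assume that the $a_j$ are constants.

These constants are real. By transitivity, $\mathfrak g_0$ contains an element $c_0x^2/2+s_{\alpha,\beta}+c_2p^2/2$ with $(c_0,c_2)\neq(0,0)$, because $D^2s_{\alpha,\beta}\in\mathbb Rq$. For a symmetry with this leading term, the left side of (5.3) is
$$a_2\,(c_0+\alpha q-2c_2q^2).$$
The right side has real coefficients, so $a_2\in\mathbb R$.

Next take the components of degree $0$ in $(y,p)$ of symmetries with leading terms $1$ and $x$. They are real series $v=1+\dots$ and $v=x+\dots$ in $x$, and (2.6) says $v'''=a_0v+a_1v'+a_2v''$. Evaluation at $0$ gives $a_1\in\mathbb R$ from the second series, and then $a_0\in\mathbb R$ from the first.

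We have reached a real linear equation with constant coefficients. Its solutions $v(x)$, together with $p$, are convergent symmetries that span $T_0\mathbb R^3$. By 6.2, the composite of our formal transformations converges. By (2.3) it is a local CR-isomorphism.

**Case B: No element of $\mathfrak g_0$ has eigenvalues $0,1$.**

Normalize as in 5.1, so that $x^2,s_{\alpha,\beta}\in\mathfrak g_0$ with $\beta-\alpha=1$. The hypothesis has the following consequences.

- $\alpha\beta\neq0$.
- $z\notin\mathfrak g_0$, since $s_{\alpha,\beta}-2\alpha z=s_{0,1}$. So $\mathfrak g_0$ embeds into $\mathfrak P_0/\mathbb Rz$. Either $\mathfrak g_0=\mathbb Rs_{\alpha,\beta}+\mathbb Rx^2$, or $\mathfrak g_0=[\mathfrak g_0,\mathfrak g_0]=\mathfrak{sl}(2,\mathbb R)$ and $\alpha=-\beta$.
- $\mathfrak g_k=0$ for $k>0$. Indeed, by 2.8(i) a nonzero element of $\mathfrak g_1$ is conjugate under $\mathrm{SL}(2,\mathbb R)$ to $xz$, and $[-p,xz]=s_{1,0}$. Apart from $\mathfrak g_1$, only $z^2$ could occur, and $[1,z^2]=2z$.

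Thus $\dim\mathfrak g$ is 5 or 6. By 6.1 and 2.8(ii) there is an $s\in\mathfrak g$ with leading term $s_{\alpha,\beta}$ for which $\operatorname{ad}s$ is diagonalizable. Choose eigenvectors $w$ and $n_0$ with leading terms $-p$ and $x^2/2$, and put $n_k:=(\operatorname{ad}w)^kn_0$. Then $n_1,n_2$ have leading terms $x,1$, and
$$[s,w]=-\alpha w,\qquad[s,n_k]=\big((1-k)\alpha-\beta\big)n_k .$$
If $\dim\mathfrak g=5$, then $s,w,n_0,n_1,n_2$ form a basis. If $\dim\mathfrak g=6$, then $\alpha=-\beta$, and we add an eigenvector $m$ with leading term $p^2$ and eigenvalue $2\beta$.

**Claim 1.** $[n_0,n_1]=0$.

*Proof of the Claim.* This bracket has no terms of weight $<2$, so it is a combination of $s$, $n_0$ and possibly $m$. Its eigenvalue $\alpha-2\beta$ differs from those of $n_0$ and $m$, because $\beta\neq0$. If the bracket is nonzero, it is therefore a multiple of $s$, and $\alpha=2\beta$. Then $\dim\mathfrak g=5$ and $\operatorname{tr}(\operatorname{ad}s)=-\alpha-3\beta=-5\beta\neq0$. This is impossible for a commutator. □

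Applying $\operatorname{ad}w$ to Claim 1 once, twice and three times, we get
$$[n_0,n_2]=0,\qquad[n_1,n_2]+[n_0,n_3]=0,\qquad2[n_1,n_3]+[n_0,n_4]=0.\tag{7.1}$$

**Claim 2.** $n_3=0$.

*Proof of the Claim.* The eigenvalue $-2\alpha-\beta$ of $n_3$ differs from those of $n_0,n_1,n_2$ and $m$, because $\alpha\neq0$. So $n_3=\lambda w+\mu s$ with $\mu(2\alpha+\beta)=0$, and $n_4=\mu\alpha w$. The last identity in (7.1) becomes
$$-2\lambda n_2+\mu(2\beta-\alpha)n_1=0.$$
The numbers $2\alpha+\beta$ and $2\beta-\alpha$ do not both vanish. Hence $\lambda=\mu=0$. □

We now have $[w,n_1]=n_2$ and $[w,n_2]=[n_1,n_2]=0$. So the fields of $w,n_1,n_2$ and those of $-p,x,1$ are two frames near $0\in\mathbb R^3$ with the same constant structure coefficients. By Lie's theorem on simply transitive actions, a local diffeomorphism fixing $0$ carries the first frame to the second. It is a contact transformation, because $\ker\sigma$ is invariant under both frames and is spanned at $0$ by the first two members of each.

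We may thus assume $(w,n_1,n_2)=(-p,x,1)$. By (2.5), the relations $[n_2,n_0]=[n_1,n_0]=0$ and $[w,n_0]=n_1$ give $n_0=x^2/2+\text{const}$. So $1,x,x^2,p$ are symmetries, and (2.6) yields in turn
$$f_y=f_p=f_q=f_x=0.$$
Hence $f$ is a complex constant $c$. The substitution $\tilde x=x$, $\tilde y=\lambda\big(y-(\operatorname{Re}c)\,x^3/6\big)$ with $\lambda\in\mathbb R^*$ replaces $c$ by $i\lambda\operatorname{Im}c$. So we reach $f=0$ or $f=i$, and Theorem III is proved. ∎

Theorem II follows from Proposition 2.2, Theorem III and Proposition 3.3. ∎
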